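\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The maximum number of polyhedra on a set of points in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional version of the problem of counting the simple polygons on a point set. In the plane, the maximum over all sets of $n$ points is exponential in $n$. We show that the maximum number of sphere-like polyhedra with a given set of $n$ vertices in $\mathbb{R}^3$ is $n^{2n/3}(\log n)^{O(n)}$, and that the exponent $2/3$ is best possible. The exponent is the same for every fixed genus, and it drops to $1/2$ for polyhedra whose graph is $4$-connected. The lower bounds come from attaching long spikes to a thin tube. The upper bounds combine a crossing inequality for triangles, a fingerprint argument, and Schnyder woods and their $4$-connected analogue.
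\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in $\mathbb{R}^3$ in \emph{general position}, that is, with no four on a plane. A \emph{geometric complex} on $S$ is a set of triangles spanned by $S$, called \emph{faces}, any two of which are disjoint or meet in a common vertex or a common edge. It is a \emph{polyhedronization} of $S$ if every point of $S$ is a vertex and the union of the faces is homeomorphic to a sphere. We write $P(n)$ for the maximum number of polyhedronizations of a set of $n$ points.

The planar counterpart of $P(n)$ is the maximum number of simple polygons with $n$ given vertices. The problem of determining it goes back to Newborn and Moser~\cite{NM}. Ajtai et al.~\cite{ACNS} proved in 1982 that this number is only exponential, although there are $(n-1)!/2$ spanning cycles. Later work has concentrated on the base of the exponential. Garc\'ia et al.~\cite{GNT} gave point sets with $\Omega(4.64^n)$ polygons, and the upper bound $O(54.543^n)$ of~\cite{SSW} was recently lowered to $O(49.585^n)$~\cite{GSS}.

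In space, Gr\"unbaum~\cite{Gru} showed that every set of at least four points in general position has a polyhedronization. Polyhedronizations with additional properties are constructed in~\cite{AHTT} and~\cite{Bar}. As for counting, Dey and Shah~\cite{DS} considered the number of all simplicial complexes on $S$, which can be exponential in $n^2$. Spheres are far fewer. By Tutte's enumeration~\cite{Tut} there are $2^{O(n)}$ combinatorial types of triangulated spheres with $n$ vertices, and each can be placed on $S$ in at most $n!$ ways, so $P(n)\leq 2^{O(n)}n^n$. We know of no earlier improvement of this bound, and of no earlier superexponential lower bound. The first question is therefore where $P(n)$ lies between $2^{O(n)}$ and $n^n$.

Our main result answers this question.\footnote{Logarithms are to base $2$. The constants in the $O$-notation are absolute unless a subscript indicates otherwise.} We prove that
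$$2^{-O(n)}\,n^{2n/3}\ \leq\ P(n)\ \leq\ 2^{O(n)}\,n^{2n/3}(\log n)^{3n}.$$
In particular $\log P(n)=\frac23 n\log n+O(n\log\log n)$, and the theorem of Ajtai et al.\ has no analogue for polyhedra. The polyhedra in our construction have many vertices of degree three, so it is natural to ask what happens when separating triangles are excluded. Let $P_4(n)$ be the maximum number of polyhedronizations whose graph is $4$-connected. We show that
$$2^{-O(n)}\,n^{n/2}\ \leq\ P_4(n)\ \leq\ 2^{O(n)}\,n^{n/2}(\log n)^{5n/2}.$$
In both cases we determine the exponent of $n$, but we do not decide whether the logarithmic factor is needed.

Section~\ref{sec:lower} presents the two constructions, and Section~\ref{sec:infinity} verifies that they are free of self-intersections. The next two sections prepare the upper bounds. In Section~\ref{sec:weights} we show that, once $O(n)$ bits about a polyhedron are known, two vertices of a face cannot both be hard to guess from their opposite edges. In Section~\ref{sec:schedules} we find several orders in which a triangulated sphere can be built vertex by vertex, and which together use each face at most twice. Section~\ref{sec:upper} combines these two facts and extends the result to surfaces of any fixed genus.

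\section{Lower bounds}\label{sec:lower}

We begin with unrestricted polyhedronizations.

\begin{theorem}\label{thm:lower}
Let $n\geq 18$ and $k=\lfloor (n-6)/12\rfloor$. Then $P(n)\geq (k!)^8$. In particular, $P(n)\geq 2^{-O(n)}n^{2n/3}$.
\end{theorem}

All our polyhedra are obtained from one sphere, which we call the \emph{tube}. It lies in the prism $Q=[-1,1]^2\times\mathbb{R}$, where the coordinates are $x,y,z$ and $z$ is the height. Let
$$u_0=(1,1),\qquad u_1=(-1,1),\qquad u_2=(-1,-1),\qquad u_3=(1,-1),$$
with indices modulo $4$. For $0\leq i\leq 2k+1$ and $i\equiv j \pmod 2$, put $h_{j,i}=(u_j,i)$. These are $4k+4$ points on the four edges of $Q$. For $1\leq i\leq 2k$ and $i\not\equiv j\pmod 2$, define
$$\Delta^{\pm}_{j,i}=\operatorname{conv}\{h_{j,i-1},\,h_{j,i+1},\,h_{j\pm1,i}\},\qquad R_{j,i}=\Delta^+_{j,i}\cup\Delta^-_{j,i}.$$
We call $R_{j,i}$ a \emph{rhombus}; it is folded along an edge of $Q$. On each side of $Q$ the triangles form a zigzag strip, and the four strips form an annulus bounded by two $4$-cycles.

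Close the annulus with two \emph{caps}: the cone from $o=(0,0,-1)$ over the lower $4$-cycle, and the cone from $(0,0,2k+2)$ over the upper one. The caps are disjoint and meet the boundary of $Q$ only in these cycles. To adjust the number of vertices, subdivide the edge $oh_{0,0}$ with $r\geq 0$ further points, and join each of them to $h_{1,1}$ and $h_{3,1}$. The result is the tube, a triangulated sphere embedded in $Q$ with $4k+6+r$ vertices. Its vertices are not yet in general position.

We also need some sets of horizontal directions. Let $N_j$ be the set of horizontal unit vectors in the open quadrant that contains $u_j$. Removing the direction of $u_j$ splits $N_j$ into two open arcs: $N_j^+$, on the side of $u_{j+1}$, and $N_j^-$, on the side of $u_{j-1}$. The directions in $N_j^{\pm}$ are \emph{admissible} for the triangles $\Delta_{j,i}^{\pm}$, and those in $N_j$ are admissible for the rhombi $R_{j,i}$.

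By \emph{erecting a spike} on a triangle or rhombus $B$ we mean replacing $B$ by the cone over its boundary from a new vertex, the \emph{tip}. Combinatorially, this is the operation that produces Kleetopes. The following statement is proved in Section~\ref{sec:infinity}.

\begin{proposition}\label{prop:spikes}
Let $\mathcal{B}$ be either the set of the $8k$ triangles $\Delta^{\pm}_{j,i}$ or the set of the $4k$ rhombi $R_{j,i}$. Choose pairwise distinct admissible directions $d_B$, for $B\in\mathcal{B}$. If $t$ is large enough, then erecting on every $B\in\mathcal{B}$ a spike with tip $t\,d_B$ gives an embedded triangulated sphere. It remains embedded under every sufficiently small perturbation of its vertices.
\end{proposition}

To prove Theorem~\ref{thm:lower}, take $r=n-12k-6$ and fix a set $D_j^{\pm}$ of $k$ directions in each of the eight arcs $N_j^{\pm}$. The point set consists of
\begin{itemize}
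\item[a1)] the $4k+6+r$ vertices of the tube, and
\item[a2)] the $8k$ points $t\,d$, where $d$ ranges over the sets $D_j^{\pm}$.
\end{itemize}
A sphere on these $n$ points is produced in two steps:
\begin{itemize}
\item[s1)] for each $j$ and each sign, choose a bijection between the $k$ triangles $\Delta^{\pm}_{j,i}$ and the set $D_j^{\pm}$;
\item[s2)] erect on each triangle a spike with tip $t\,d$, where $d$ is the direction assigned to it.
\end{itemize}
There are $(k!)^8$ choices in s1). They give different spheres, because the neighbours of a tip determine its triangle. As the number of choices is finite, Proposition~\ref{prop:spikes} provides a single value of $t$, and a single perturbation into general position, for which all these spheres are embedded. Finally, $k!\geq (k/e)^k$ gives $(k!)^8\geq 2^{-O(n)}n^{2n/3}$. This proves Theorem~\ref{thm:lower}.

\bigskip

Using rhombi instead of triangles halves the number of spikes on the tube, but avoids separating triangles.

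\begin{theorem}\label{thm:lower4}
Let $n\geq 14$ and $k=\lfloor (n-6)/8\rfloor$. Then $P_4(n)\geq (k!)^4$. In particular, $P_4(n)\geq 2^{-O(n)}n^{n/2}$.
\end{theorem}

\begin{proof}
Take $r=n-8k-6$, fix $k$ directions in each $N_j$, and assign them bijectively to the $k$ rhombi $R_{j,i}$. As above, we obtain $(k!)^4$ polyhedronizations of one set of $n$ points. A triangulated sphere with at least six vertices is $4$-connected if all its $3$-cycles bound faces, so we check this property.

Suppose first that $r=0$. The vertical edges of the tube have been removed, so the graph induced by the points $h_{j,i}$ is bipartite, with classes given by the parity of $i$. The other vertices are the tips and the apices of the two caps. They are pairwise non-adjacent, and each is joined to the vertices of a $4$-cycle, which has no chord by bipartiteness. Hence every $3$-cycle consists of one of these vertices and an edge of its $4$-cycle, and it bounds a face.

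Now insert the $r$ additional points one at a time. Each new point has four neighbours: the ends of the edge it subdivides, which are no longer adjacent, and the non-adjacent vertices $h_{1,1}$ and $h_{3,1}$. So all new $3$-cycles bound faces. The only faces that are destroyed contain the subdivided edge, so the surviving $3$-cycles still bound faces.
\end{proof}

\section{Spikes with tips at infinity}\label{sec:infinity}

This section contains the proof of Proposition~\ref{prop:spikes}. We first treat the limit $t=\infty$, in which the spike on $B$ becomes the \emph{beam}
$$B^*=\{p+s\,d_B:\ p\in B,\ s>0\}.$$

\begin{lemma}\label{lem:beams}
The beams $B^*$, for $B\in\mathcal{B}$, are pairwise disjoint and disjoint from $Q$. Each point of $B^*$ has only one expression $p+s\,d_B$ with $p\in B$ and $s>0$.
\end{lemma}

\begin{proof}
The four values of $j$ play the same role, so suppose that $B$ has first index $0$. The function $\max(x,y)$ equals $1$ on $B$, is at most $1$ on $Q$, and increases strictly along every line of direction $d_B$. This shows that $B^*$ avoids $Q$ and that the expression is unique.

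Let $B'\neq B$ have first index $j$. Exchanging $B$ and $B'$ if necessary, we may assume $j\in\{0,1,2\}$. Suppose that $p+s\,d_B=p'+s'd_{B'}$, with $p\in B$, $p'\in B'$ and $s,s'>0$. Then $p$ and $p'$ have the same height. We reach a contradiction as soon as we find a linear function $\ell$ with
\begin{equation}\label{eq:sep}
\ell(p)\geq \ell(p')\qquad\text{and}\qquad \ell(d_B)>0>\ell(d_{B'}).
\end{equation}

If $j=2$, then $\ell=x+y$ satisfies~(\ref{eq:sep}), since it is non-negative on $B$ and non-positive on $B'$.

If $j=1$, take $\ell=x$. The inequality $\ell(p)\geq\ell(p')$ is clear when $p$ lies in the plane $x=1$ or $p'$ lies in the plane $x=-1$. Otherwise both points lie in the plane $y=1$. The zigzag path through the points $h_{0,i}$ and $h_{1,i}$ is the graph of a function $x=\xi(z)$ in this plane. The triangles $\Delta^+_{0,i}$ satisfy $x\geq\xi(z)$ and the triangles $\Delta^-_{1,i}$ satisfy $x\leq\xi(z)$. As $p$ and $p'$ have the same height, (\ref{eq:sep}) holds again.

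If $j=0$ and $B,B'$ are triangles of opposite signs, say $+$ and $-$ respectively, then $\ell=y-x$ satisfies~(\ref{eq:sep}).

In the remaining case $j=0$, and $B'$ is a vertical translate of $B$ by a non-zero even integer. The heights of $B$ form an interval of length $2$, and $B$ has a single point at each end of this interval, both on the vertical line over $u_0$. Therefore $p=p'$. This forces $d_B=d_{B'}$, contrary to the hypothesis.
\end{proof}

To bring the tips back from infinity we use homogeneous coordinates. Let $K$ be an abstract triangulated surface with vertex set $V$, and let $C(K)\subset\mathbb{R}^V$ be the set of non-negative vectors whose support is contained in a face. Call a map $f:V\to\mathbb{R}^4$ \emph{proper} if $\alpha\mapsto\sum_v\alpha_vf(v)$ is injective on $C(K)$. If $f(v)=\lambda_v(p_v,1)$ with all $\lambda_v>0$, then $f$ is proper exactly when placing each $v$ at $p_v$ embeds $K$ as a geometric complex.

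\begin{lemma}\label{lem:open}
The proper maps form an open subset of $(\mathbb{R}^4)^V$.
\end{lemma}

\begin{proof}
The set of differences of two elements of $C(K)$ is a finite union of closed polyhedral cones, so its unit vectors form a compact set. The map $f$ is proper if and only if $\sum_v\gamma_vf(v)\neq 0$ for every $\gamma$ in this compact set.
\end{proof}

Now let $K$ be the abstract sphere of Proposition~\ref{prop:spikes}. Put $f(v)=(v,1)$ for the vertices of the tube, and send the tip of the spike on $B$ to $(d_B,0)$. A face of $K$ contains at most one tip. Hence the image of a non-zero $\alpha\in C(K)$ has one of the forms
$$s\,(d_B,0),\qquad \lambda\,(p,1),\qquad \lambda\,(p+s\,d_B,1),$$
where $s,\lambda>0$, the point $p$ lies on the tube, and in the third form $p\in B$. The directions $d_B$ are distinct and the tube lies in $Q$. By Lemma~\ref{lem:beams}, the image therefore determines which form it has, together with the values of $B$, $s$, $\lambda$ and $p$ that occur in it. Since the tube is embedded, $p$ determines its barycentric coordinates. So the image determines $\alpha$, and $f$ is proper.

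By Lemma~\ref{lem:open}, the map stays proper when each $(d_B,0)$ is replaced by $(d_B,1/t)=\frac1t(t\,d_B,1)$ with $t$ large, and also after a further small perturbation. This completes the proof of Proposition~\ref{prop:spikes}.

\section{Triangles pierced by segments}\label{sec:weights}

From now on $S$ is a fixed set of $n\geq 16$ points in general position, and
$$L=\lceil\log n\rceil,\qquad M=nL^3.$$
A \emph{weight function} assigns a number $w(c\,|\,ab)\geq 1$ to every unordered pair $\{a,b\}\subset S$ and every third point $c\in S$, in such a way that
\begin{equation}\label{eq:kraft}
\sum_{c\in S\setminus\{a,b\}}\frac{1}{w(c\,|\,ab)}\leq 4L\qquad\text{for every pair }\{a,b\}.
\end{equation}
One may think of $w(c\,|\,ab)$ as the number of guesses needed to find the third vertex $c$ of a face from the edge $ab$. With no information, each of two such numbers can be of order $n$. The aim of this section is to bring their product down to about $n$.

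\begin{proposition}\label{prop:weights}
There is a family $\mathcal{W}$ of $2^{O(n)}$ weight functions with the following property. For every geometric complex $\Sigma$ on $S$ there is $w\in\mathcal{W}$ such that
\begin{equation}\label{eq:product}
w(c\,|\,ab)\,w(b\,|\,ac)\leq 2M
\end{equation}
whenever $a,b,c$ are the vertices of a face of $\Sigma$, in any order.
\end{proposition}

By a \emph{triple} we mean an ordered triple $(a,b,c)$ of distinct points of $S$. Its \emph{apex} is $a$ and its \emph{base} is the segment $bc$. A segment spanned by $S$ \emph{pierces} the triple if it meets the triangle $abc$ and has no endpoint in $\{a,b,c\}$. In a geometric complex, no edge pierces a face.

The next lemma turns crossings around a vertex into piercings, as Dey and Edelsbrunner~\cite{DE} did to count crossing triangles. We count the crossings by the well-known random sampling proof of the crossing lemma (see~\cite{AZ}), with two sampling rates.

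\begin{lemma}\label{lem:pierce}
Let $\mathcal{T}$ be a non-empty set of triples and let $k_1,k_2\geq 16$ be real numbers. Suppose that for every $(a,b,c)\in\mathcal{T}$, the set $\mathcal{T}$ contains at least $k_1$ triples of the form $(a,b,\cdot)$ and at least $k_2$ triples of the form $(a,\cdot,c)$. Then the base of some triple in $\mathcal{T}$ pierces at least
$$\frac{k_1k_2}{1024\,n^2}\,|\mathcal{T}|$$
triples of $\mathcal{T}$.
\end{lemma}

\begin{proof}
Fix $a\in S$ and let $m$ be the number of triples in $\mathcal{T}$ with apex $a$. Project their bases from $a$ onto a sphere centred at $a$. Say that $(a,b,c)$ and $(a,b',c')$ \emph{cross} if $b,c,b',c'$ are distinct and the two projected arcs intersect. By general position, two different arcs with a common endpoint meet nowhere else, and no arc passes through the projection of a third point. So a set of triples without crossings gives a simple planar graph, each edge of which comes from at most two triples. Deleting one triple from each crossing pair, we see that any $m'$ of these triples whose bases have $v$ endpoints in total contain at least $m'-6v$ crossing pairs.

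Form two random subsets $X_1,X_2\subset S$ by including each point in $X_1$ with probability $16/k_2$ and in $X_2$ with probability $16/k_1$, all independently. Keep $(a,b,c)$ if $b\in X_1$ and $c\in X_2$. The expected number of triples kept is $256\,m/(k_1k_2)$. Among the $m$ triples, at most $m/k_1$ points occur in the second position and at most $m/k_2$ in the third. So the expected number of endpoints of the bases kept is at most $32\,m/(k_1k_2)$. A crossing pair is kept with probability $(256/(k_1k_2))^2$. Hence the number of crossing pairs with apex $a$ is at least
$$\frac{(256-6\cdot 32)\,m}{k_1k_2}\left(\frac{k_1k_2}{256}\right)^2=\frac{m\,k_1k_2}{1024}.$$
Summing over $a$ gives at least $|\mathcal{T}|k_1k_2/1024$ crossing pairs.

For each crossing pair, some ray from the common apex meets both bases. The base that it meets first pierces the other triple. A given segment and a given pierced triple arise in this way from at most two crossing pairs, one for each orientation of the segment. As $S$ spans fewer than $n^2/2$ segments, the lemma follows.
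\end{proof}

We now apply the fingerprint method of Kleitman and Winston~\cite{KW}. By Lemma~\ref{lem:pierce}, a few well-chosen edges of $\Sigma$ exclude a large number of triangles.

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Let $\Sigma$ be a geometric complex on $S$. For each integer $j$ with $4\leq j\leq L$ we run the following procedure. Initially $\mathcal{T}$ is the set of all triples, and $\mathcal{A}_j$, $\mathcal{C}_j$ and $Y_j$ are empty. While $\mathcal{T}$ is non-empty, we apply the first of these rules that is applicable.
\begin{itemize}
\item[r1)] If for some $a,b$ the number of triples $(a,b,\cdot)$ in $\mathcal{T}$ is positive and less than $2^j$, move all these triples from $\mathcal{T}$ to $\mathcal{A}_j$.
\item[r2)] If for some $a,c$ the number of triples $(a,\cdot,c)$ in $\mathcal{T}$ is positive and less than $M/2^j$, move all these triples from $\mathcal{T}$ to $\mathcal{C}_j$.
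\item[r3)] Among the bases of triples in $\mathcal{T}$, take a segment $e$ that pierces the most triples of $\mathcal{T}$. If $e$ is an edge of $\Sigma$, add it to $Y_j$ and discard from $\mathcal{T}$ the triples it pierces. Otherwise, discard the triples with base $e$.
\end{itemize}
All ties are broken by fixed orders that do not depend on $\Sigma$.

We have $2^j\geq 16$ and $M/2^j>L^3/2\geq 16$. So whenever r3) is applied, Lemma~\ref{lem:pierce} shows that $e$ pierces at least a fraction $\delta=L^3/(1024\,n)$ of $\mathcal{T}$. In particular every step makes $\mathcal{T}$ smaller, and the procedure stops. A triple whose triangle is a face of $\Sigma$ is never discarded, so it ends in $\mathcal{A}_j\cup\mathcal{C}_j$. Each ordered pair is treated at most once by r1) and at most once by r2). Therefore, for all $a,b,c$,
\begin{equation}\label{eq:lists}
|\{x:(a,b,x)\in\mathcal{A}_j\}|<2^j,\qquad |\{x:(a,x,c)\in\mathcal{C}_j\}|<M/2^j.
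\end{equation}

Next we count the possible outcomes. Initially $|\mathcal{T}|<n^3$, and each addition to $Y_j$ multiplies $|\mathcal{T}|$ by at most $1-\delta$. Thus
$$|Y_j|\leq 1+\frac{3\ln n}{\delta}\leq 1+\frac{3072\,n}{L^2},$$
and the union $Y$ of the sets $Y_j$ has at most $L+3072\,n/L$ elements. A segment examined in r3) is an edge of $\Sigma$ if and only if it belongs to $Y$. Hence all the runs can be repeated from the knowledge of $Y$ alone, and $Y$ determines every $\mathcal{A}_j$ and $\mathcal{C}_j$. The number of possibilities for $Y$ is at most
$$(n^2)^{L+3072\,n/L}=2^{O(n)}.$$

It remains to define a weight function from the outcome. The \emph{lists} of a pair $\{a,b\}$ are the set $S$ and the sets
$$\{x:(a,b,x)\in\mathcal{A}_j\},\qquad \{x:(a,x,b)\in\mathcal{C}_j\},$$
for $4\leq j\leq L$ and both orders of the pair. Let $w(c\,|\,ab)$ be the size of a smallest list of $\{a,b\}$ that contains $c$. There are at most $4L$ lists, and the points for which a given list is smallest contribute at most $1$ to the sum in~(\ref{eq:kraft}). So $w$ is a weight function. Let $\mathcal{W}$ consist of the functions obtained from all complexes $\Sigma$.

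To check~(\ref{eq:product}), let $abc$ be a face of $\Sigma$. Since $2^L\geq n$, the run with $j=L$ uses only r1), and $\mathcal{A}_L$ contains every triple. Let $j$ be the least index with $(a,b,c)\in\mathcal{A}_j$. By~(\ref{eq:lists}), $w(c\,|\,ab)<2^j$. If $j=4$, we use $w(b\,|\,ac)\leq n$, and the product is at most $16n\leq 2M$. If $j>4$, then $(a,b,c)\in\mathcal{C}_{j-1}$, so $w(b\,|\,ac)<M/2^{j-1}$ and the product is again at most $2M$.
\end{proof}

\section{Schedules for triangulated spheres}\label{sec:schedules}

This section is purely combinatorial. A \emph{corner} of an abstract triangulated surface is a face together with one of its vertices. A \emph{schedule} consists of a linear order of the vertices, a set of vertices called \emph{roots}, and, for every vertex $x$ that is not a root, a face $xyz$ such that $y$ and $z$ precede $x$. We say that the schedule \emph{uses} the corner of this face at $x$.

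Inequality~(\ref{eq:product}) controls any two corners of a face. Accordingly, we call a family of schedules \emph{balanced} if no corner is used by two of them, and every face has a corner that is used by none.

\begin{proposition}\label{prop:schedules}
\begin{itemize}
\item[(i)] Every triangulated sphere has a balanced family of three schedules, each with three roots.
\item[(ii)] Every $4$-connected triangulated sphere has a balanced family of four schedules, each with four roots.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Draw the sphere as a plane triangulation, and take the three outer vertices as roots. A \emph{Schnyder wood} orients the inner edges and colours them with $1,2,3$, taken modulo $3$. Around each inner vertex we see, in clockwise order, one outgoing edge of colour $1$, the incoming edges of colour $3$, one outgoing edge of colour $2$, the incoming edges of colour $1$, one outgoing edge of colour $3$, and the incoming edges of colour $2$. The groups of incoming edges may be empty. All inner edges at the $i$-th outer vertex are incoming and have colour $i$. We need two known facts.
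\begin{itemize}
\item Every plane triangulation has a Schnyder wood~\cite{Sch}, and it has one in which no directed cycle runs clockwise~\cite{Oss,Fel}.
\item In every Schnyder wood, reversing all edges of any two colours gives an acyclic orientation of the inner edges (\cite{Sch}; see also~\cite[Chapter~2]{FelBook}).
\end{itemize}

Fix a Schnyder wood with no clockwise cycle, and a colour $i$. For an inner vertex $x$, let $xy$ be its outgoing edge of colour $i$, and let $xz$ be the next edge clockwise around $x$. Schedule $i$ assigns the face $xyz$ to $x$. The edge $xz$ is either incoming of colour $i-1$ or outgoing of colour $i+1$. So after reversing the colours $i$ and $i+1$, both $xy$ and $xz$ point to $x$. Any linear extension of this acyclic orientation serves as the order of schedule $i$.

The three schedules use three different corners at each inner vertex. If the corner of a face at $x$ is used, then a side of the face leaves $x$ and has the face on its right. If all three corners of a face were used, its boundary would be a clockwise directed cycle. Hence the family is balanced.

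(ii) Delete one edge, draw the resulting quadrilateral as the outer face, and take its vertices $N,E,S',W$, in clockwise order, as roots. This plane graph has no separating triangle. By a theorem of Kant and He~\cite{KH}, it has a \emph{transversal structure}. This is an orientation of the inner edges and a colouring of them with red and blue, such that the edges around each inner vertex form four non-empty groups in clockwise order: outgoing red, outgoing blue, incoming red, and incoming blue. The inner edges at $N$, $E$, $S'$ and $W$ are incoming red, incoming blue, outgoing red and outgoing blue, respectively.

The orientation given by a transversal structure is acyclic~\cite[Proposition~1]{Fus}. Reversing one colour and then exchanging the two colours gives another transversal structure, with the names of the outer vertices rotated. Consequently, the four orientations obtained by reversing neither, one, or both colours are all acyclic.

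At each inner vertex $x$ there are four corners whose sides have different colours. In each of the four orientations, exactly one of these corners has both sides pointing to $x$, and it is a different corner each time. Each orientation thus gives a schedule, which uses these corners and is ordered by a linear extension. No corner is used twice. The three sides of a face cannot have pairwise different colours, so every face has an unused corner.
\end{proof}

\section{The upper bounds}\label{sec:upper}

An \emph{embedding} of an abstract triangulated surface $K$ on $S$ is a bijection from its vertices to $S$ that maps its faces to a geometric complex. We first bound the number of embeddings of a fixed surface.

\begin{proposition}\label{prop:count}
Let $K$ be a triangulated surface with $n$ vertices and $F$ faces. Suppose that it has a balanced family of $m$ schedules, each with at most $\rho$ roots. Then the number of embeddings of $K$ on $S$ is at most
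$$m\,|\mathcal{W}|\,n^{\rho}\,(4L)^n\,(2M)^{F/m},$$
where $\mathcal{W}$ is the family from Proposition~\ref{prop:weights}.
\end{proposition}

\begin{proof}
For a weight function $w$, a schedule $\sigma$, and a bijection $\varphi$ from the vertices of $K$ to $S$, put
$$\Pi_{w,\sigma}(\varphi)=\prod_x w\bigl(\varphi(x)\,|\,\varphi(y)\varphi(z)\bigr).$$
Here $x$ ranges over the vertices that are not roots, and $xyz$ is the face that $\sigma$ assigns to $x$. We sum $1/\Pi_{w,\sigma}(\varphi)$ over the images of the vertices, from the last vertex of $\sigma$ to the first. A root contributes a factor of at most $n$. By~(\ref{eq:kraft}), any other vertex contributes a factor of at most $4L$. Thus
$$\sum_\varphi\frac{1}{\Pi_{w,\sigma}(\varphi)}\leq n^\rho(4L)^n.$$
For fixed $w$ and $\sigma$, it follows that at most $n^\rho(4L)^n(2M)^{F/m}$ bijections satisfy
\begin{equation}\label{eq:cheap}
\Pi_{w,\sigma}(\varphi)\leq (2M)^{F/m}.
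\end{equation}

Now let $\varphi$ be an embedding, and take $w\in\mathcal{W}$ satisfying~(\ref{eq:product}) for its image. Multiply the numbers $\Pi_{w,\sigma}(\varphi)$ over the $m$ schedules, and group the factors by faces. As the family is balanced, each face supplies at most two factors, and they come from different corners. By~(\ref{eq:product}), and since all weights are at least $1$, the contribution of each face is at most $2M$. So the whole product is at most $(2M)^F$, and~(\ref{eq:cheap}) holds for at least one schedule. Summing over the $m\,|\mathcal{W}|$ choices of $\sigma$ and $w$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
We have
$$P(n)\leq 2^{O(n)}\,n^{2n/3}(\log n)^{3n}\qquad\text{and}\qquad P_4(n)\leq 2^{O(n)}\,n^{n/2}(\log n)^{5n/2}.$$
\end{theorem}

\begin{proof}
Up to isomorphism there are $2^{O(n)}$ triangulated spheres with $n$ vertices~\cite{Tut}, and each has $2n-4$ faces. Every polyhedronization is the image of an embedding of one of them. By Proposition~\ref{prop:schedules}, we may apply Proposition~\ref{prop:count} with $m=\rho=3$ in general, and with $m=\rho=4$ in the $4$-connected case. Since $|\mathcal{W}|=2^{O(n)}$ and $M=nL^3$, the total is at most
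$$2^{O(n)}\,n^{2n/m}\,L^{n+6n/m}.$$
The values $m=3$ and $m=4$ give the two bounds.
\end{proof}

Together with Theorems~\ref{thm:lower} and~\ref{thm:lower4}, this proves the estimates stated in the introduction. Proposition~\ref{prop:weights} makes no assumption on the topology of the complex, which allows us to add handles.

\begin{corollary}
Fix $g\geq 0$. Let $P^{(g)}(n)$ be the maximum, over sets $S$ of $n$ points in general position, of the number of geometric complexes with vertex set $S$ that are closed orientable surfaces of genus $g$. Then
$$\log P^{(g)}(n)=\tfrac23\,n\log n+O_g(n\log\log n).$$
\end{corollary}

\begin{proof}
For the lower bound, choose a face of the upper cap of the tube. Place on it a tetrahedron whose fourth vertex lies vertically above an interior point of the face. This tetrahedron lies in $Q$ and meets the tube only in that face. Drill $g$ disjoint polyhedral tunnels between two of its other facets, and triangulate the boundary of the resulting solid without subdividing the chosen face or its edges. Gluing this surface to the tube and removing the common face gives a surface of genus $g$, embedded in $Q$, with $O_g(1)$ additional vertices. Apart from the positions of the triangles $\Delta^{\pm}_{j,i}$, Section~\ref{sec:infinity} used only that the tube is embedded in $Q$. So the proof of Theorem~\ref{thm:lower} applies, with $k=n/12-O_g(1)$.

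For the upper bound, there are $2^{O_g(n)}$ abstract triangulated surfaces $K$ of genus $g$ with $n$ vertices~\cite{BC}, and each has $2n+4g-4$ faces. By Proposition~\ref{prop:count}, it suffices to find in each $K$ a balanced family of three schedules with $O_g(\sqrt n)$ roots.

A triangulated orientable surface of positive genus with $v$ vertices has a non-contractible cycle of length $O(\sqrt{v})$~\cite{AH}. Cut along such a cycle, and close each of the two holes with a cone from a new vertex. This either lowers the genus, or splits the surface into two surfaces of smaller positive genus. After at most $2g$ cuts we obtain a disjoint union $K'$ of triangulated spheres, and only $O_g(\sqrt n)$ vertices of $K$ have been on a cut.

Apply Proposition~\ref{prop:schedules}(i) to each component of $K'$, and concatenate the orders, to get a balanced family of three schedules of $K'$. Every face of $K$ has exactly one copy in $K'$. A vertex of $K$ that has not been on a cut also has one copy, and all faces at this copy come from $K$. Declare a vertex of $K$ to be a root if it has been on a cut or if its copy is a root of $K'$. In each schedule, put the roots first, and let the other vertices inherit their order and their faces from $K'$. This gives the required family.
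\end{proof}

The logarithmic factors in Theorem~\ref{thm:upper} come from the number of lists in Proposition~\ref{prop:weights} and from the need to keep the set $Y$ small. We leave open whether they can be removed, that is, whether $P(n)\leq 2^{O(n)}n^{2n/3}$.

\end{document}
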